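\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage[a4paper]{geometry}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\capa}{cap}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\bbT}{{\mathbb T}}
\newcommand{\bbC}{{\mathbb C}}
\newcommand{\bbD}{{\mathbb D}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\db}{\bar\partial}
\newcommand{\1}{\mathbf{1}}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{\bf Theorem}[section]
\newtheorem{lemma}[theorem]{\bf Lemma}
\newtheorem{proposition}[theorem]{\bf Proposition}
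\theoremstyle{remark}
\newtheorem{remark}[theorem]{\bf Remark}

\begin{document}

\title[Fast rational approximation]{Matching direct and inverse theorems for fast rational approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{41A20, 41A27, 30E10, 47B35}
\keywords{Rational approximation, inverse theorems, Hankel operators, pseudoanalytic extension, Green capacity}

\begin{abstract}
Let $f$ be any continuous function on any plane continuum, and let $\rho_n(f)$ be its uniform distance to the rational functions of degree $n$. We show that $\sum_n\log^+(\rho_n(f)/\eps)$ equals, up to a small change of $\eps$, the infimum of a Dirichlet integral in a variational problem for the $\db$-derivatives of extensions of $f$. This yields a necessary and sufficient condition for $\log\rho_n(f)\sim-an^\beta$, with the exact constant $a$, for every $\beta>0$. For $\beta<1$ we also describe the functions with $\rho_n(f)=O(e^{-cn^\beta})$ in terms of a single extension. In particular, we characterise the functions that admit Newman's rate $e^{-c\sqrt n}$.
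\end{abstract}

\maketitle

\section{Introduction}

\subsection{Overview}
Let $E\subset\bbC$ be a continuum, that is, a compact connected set with more than one point. We write $\calR_n$ for the set of rational functions of degree $\leq n$ with no poles on $E$, and for $f\in C(E)$ we put
$$
\rho_n(f)=\inf\{\norm{f-r}_E: r\in\calR_n\},\qquad \norm{f}_E=\max_E\abs{f}.
$$
A basic problem is to describe the functions for which $\rho_n(f)$ decays at a prescribed rate. Its polynomial counterpart is solved by the theorems of Jackson, Bernstein and Walsh.

For power rates, V.~V.~Peller described the approximation classes in the BMO norm on the circle in terms of Besov spaces; see \cite{Peller}, which also covers the related work of S.~Semmes. A.~A.~Pekarski\u{\i} \cite{Pek} treated the uniform norm and the rates $n^{-\alpha}$, $\alpha>1$. E.~M.~Dyn'kin \cite{Dyn1,Dyn2} approached these questions through extensions with a small $\db$-derivative. For functions with logarithmic singularities, A.~Pushnitski and D.~Yafaev \cite{PY} found the exact asymptotics of the BMO distance.

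The best known results on rational approximation, however, concern much faster rates. D.~Newman \cite{Newman} discovered that $\abs{x}$ is approximated on $[-1,1]$ with error $e^{-c\sqrt n}$. For $\abs{x}^\alpha$, with $\alpha$ not an even integer, H.~Stahl's asymptotic formula \cite{Stahl} contains the relation
\begin{equation}\label{stahl}
\log\rho_n(\abs{x}^\alpha)\sim-\pi\sqrt{\alpha n}.
\end{equation}
If $f$ is holomorphic outside a compact set $K$ disjoint from $E$, then
\begin{equation}\label{PP}
\liminf_{n\to\infty}\rho_n(f)^{1/n}\leq\exp(-2/\capa K),
\end{equation}
where $\capa K$ is the capacity of the condenser $(E,K)$. This was conjectured by A.~A.~Gonchar and proved by O.~G.~Parfenov \cite{Parf} and V.~A.~Prokhorov \cite{Prokh}. The limit of $\rho_n(f)^{1/n}$ is known for special classes, such as Markov functions and multivalued functions with a polar singular set \cite{GR,BSY}.

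These theorems deduce a rate from assumptions on $f$, and the assumptions are not necessary. Gonchar asked for which functions the limit of $\rho_n(f)^{1/n}$ exists and is positive. This question, and the general gap between direct and inverse theorems, are discussed in \cite[Section~2.3]{Rakh}. To our knowledge, even the functions that admit Newman's rate have not been described.

The aim of this paper is to close this gap for the rates $\exp(-an^\beta)$, $\beta>0$. We prove a direct and an inverse theorem which have the same constant, and which hold for all $f$ and all $E$.

\subsection{Extensions and capacity}
Let $\Omega$ be the complement of $E$ in the Riemann sphere. Each component $U$ of $\Omega$ is simply connected, and we fix a conformal map $\psi_U$ of the unit disc $\bbD$ onto $U$. The conformal radius is
$$
\rad(z)=\abs{\psi_U'(w)}(1-\abs{w}^2),\qquad z=\psi_U(w).
$$
Near $E$ it is comparable with $d(z)=\dist(z,E)$.

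Let $\calD$ be the set of non-negative Lipschitz functions $\phi$ on the sphere that vanish on $E$, and let $D(\phi)=\int\abs{\nabla\phi}^2dA$, where $dA$ is area measure. The Green capacity of a compact set $K\subset\Omega$ is
$$
\capa K=\inf\bigl\{\tfrac1{2\pi}D(\phi):\phi\in\calD,\ \phi\geq1\text{ on }K\bigr\}.
$$
For Borel sets one takes the supremum over compact subsets.

Let $\calF$ be the set of continuous functions $F$ on the sphere whose distributional derivative $\db F$ is locally integrable (at infinity, in the coordinate $1/z$). We call $F\in\calF$ a \emph{pseudoanalytic extension} of $f$ if $F=f$ on $E$, $\db F=0$ a.e.\ on $E$, and $\rad\cdot\abs{\db F}$ is bounded in $\Omega$. We also set
$$
\calC g(z)=\frac1\pi\int\frac{g(\zeta)}{z-\zeta}\,dA(\zeta),
\qquad
\norm{g}_*=\sup_{z\in\bbC}\frac1\pi\int\frac{\abs{g(\zeta)}}{\abs{z-\zeta}}\,dA(\zeta).
$$

\subsection{Two functionals}
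We record the distances $\rho_n(f)$ in the functions
$$
N(f,\eps)=\#\{n\geq0:\rho_n(f)>\eps\},
\qquad
S(f,\eps)=\sum_{n=0}^\infty\log^+\frac{\rho_n(f)}{\eps}.
$$
Each of them determines the whole sequence, because
\begin{equation}\label{SN}
S(f,e^{-t})=\int_{-\infty}^tN(f,e^{-\tau})\,d\tau.
\end{equation}
We compare $S$ with the following quantity, whose definition does not involve rational functions:
\begin{equation}\label{energy}
\calE(f,\eps)=\inf\Bigl\{\frac{D(\phi)}{8\pi}:\phi\in\calD,\ F\in\calF,\ 
\norm{f-F}_E+\norm{e^{-\phi}\db F}_*\leq\eps\Bigr\}.
\end{equation}
Thus $\calE(f,\eps)$ is the least energy of a weight that damps the $\db$-derivative of an approximate extension of $f$ down to the level $\eps$. Both $S$ and $\calE$ are non-increasing in $\eps$ and may be infinite.

\subsection{Outline of results}
The central result is a pair of inequalities.

\begin{theorem}\label{main}
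There is an absolute constant $C$ with the following property. Let $E$ be a continuum, $f\in C(E)$, $\eps>0$, and put $S=S(f,\eps)$, $\calE=\calE(f,\eps)$. Then
\begin{align}
S\bigl(f,C(1+\calE)^2\eps\bigr)&\leq\calE\quad\text{if }\calE<\infty,\label{direct}\\
\calE\bigl(f,C(1+S)^2\eps\bigr)&\leq S\quad\text{if }S<\infty.\label{inverse}
\end{align}
\end{theorem}

No constant is lost on the right-hand sides. For this reason we obtain an exact criterion.

\begin{theorem}\label{rate}
Let $a,\beta>0$ and $f\in C(E)$. Then $\log\rho_n(f)\sim-an^\beta$ as $n\to\infty$ if and only if
$$
\calE(f,e^{-t})\sim\frac{\beta}{1+\beta}\,a^{-1/\beta}\,t^{1+1/\beta},\qquad t\to\infty.
$$
Moreover, $\rho_n(f)^{1/n}\to0$ if and only if $\calE(f,e^{-t})=o(t^2)$.
\end{theorem}

In \eqref{energy} the extension may depend on $\eps$. If $\beta<1$ and the constant in the exponent is left unspecified, one extension serves for all $\eps$. Here is the case $\beta=1/2$ of Theorem~\ref{struct}.

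\begin{theorem}\label{newman}
A function $f\in C(E)$ satisfies $\rho_n(f)=O(e^{-c\sqrt n})$ for some $c>0$ if and only if it has a pseudoanalytic extension $F$ such that
$$
\capa\{z\in\Omega:\rad(z)\abs{\db F(z)}>\eps\}=O(\log(1/\eps)),\qquad\eps\to0.
$$
\end{theorem}

\begin{remark}
\begin{enumerate}[1.]
\item For $\beta=1$, Theorem~\ref{rate} gives a variational answer to Gonchar's question: $\rho_n(f)^{1/n}\to e^{-2/c}$ exactly when $4t^{-2}\calE(f,e^{-t})\to c$.

\item Inequality \eqref{PP} corresponds to one trial pair in \eqref{energy}: cut $f$ off near $K$, and let $\phi$ be about $t$ times the condenser potential. So \eqref{inverse} is a converse to the Parfenov--Prokhorov theorem. Another trial pair produces the exponent in \eqref{stahl}; see Theorem~\ref{corner}.

\item For $f(x)=\abs{x}$, one can take $F$ in Theorem~\ref{newman} homogeneous of degree one near the origin and holomorphic there outside two sectors around the imaginary axis. The part of these sectors where $\eps<\abs{z}<1$ has capacity of order $\log(1/\eps)$.

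\item Theorem~\ref{newman} implies that Newman's class is closed under composition with holomorphic functions (Theorem~\ref{WL}). The class with geometric rate is not, and the description by one extension fails for it (Theorem~\ref{counter}).

\item Because of the quadratic factors, Theorem~\ref{main} is not sharp in the power scale. In particular, it does not give the uniform analogue of the formulas of \cite{PY}.
\end{enumerate}
\end{remark}

\subsection{Some ideas of the approach}
As in \cite{Peller,PY}, the Adamyan--Arov--Krein (AAK) theorem replaces the distances $\rho_n$ by singular values of a Hankel operator. As in \cite{Parf,Prokh}, we study products of these singular values.

For \eqref{direct}, we bound such a product by the partition function of a gas of charges in $\Omega$. This step goes back to P\'olya's estimate of Hankel determinants. We then use Onsager's device \cite{Ons} of spreading each charge over a circle. The radii are adapted to $\nabla\phi$, which makes the estimate uniform in $\phi$ and $E$.

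For \eqref{inverse}, we write a suitable approximant as $P/B$ in the variable $w\in\bbD$, where $B$ is a Blaschke product. Sarason's theorem gives a small function $b$ such that $Pb$ is constant modulo $B$. The extension $F$ passes from $P/B$ to a second meromorphic function across the lemniscate $\abs{B}=\abs{b}$, and $\phi$ is essentially $-2\log\max\{\abs{B},\abs{b}\}$. The energy of this weight is controlled by a resultant, which equals the product of the singular values. The lemniscate plays the part of the symmetric contours of \cite{GR}, but it is available for every $f$.

The use of $\db$-extensions follows Dyn'kin. The form of \eqref{energy} was suggested by the functional for Hermitian metrics on vector bundles used by Donaldson \cite{Don}. No results of that theory are needed.

\subsection{The structure of the paper}
Section~2 contains background material. In Section~3 we assume Theorem~\ref{main} and derive the results on rates of approximation. Theorem~\ref{main} is proved in Section~4. The Appendix contains the counterexample for the geometric rate.

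\section{Background information}

\subsection{Normalisation}
Fix $z_0\in E$ and pass to the variable $\xi=1/(z-z_0)$. This preserves $\rho_n$, $\calF$, $\calD$, $D(\phi)$, capacities and $\rad\cdot\abs{\db F}$. We have
$$
\frac{\abs{\xi'(\zeta)}}{\abs{\xi(\zeta)-\xi(z)}}\leq\frac1{\abs{\zeta-z}}+\frac1{\abs{\zeta-z_0}},
$$
and similarly for the inverse map. So $\norm{e^{-\phi}\db F}_*$ changes by a factor of at most $2$, which affects only the constant in Theorem~\ref{main}.

From now on, except in Section~3.2 and the Appendix, \emph{we assume that $\infty\in E$}. Then $\Omega\subset\bbC$, and Koebe's theorem gives $d\leq\rad\leq4d$ in $\Omega$.

\subsection{Potentials}
The Green function $G(z,\zeta)$ of $\Omega$ equals
$\log\abs{(1-\bar ww')/(w-w')}$ if $z=\psi_U(w)$ and $\zeta=\psi_U(w')$. It is zero for points in different components. The function $G(z,\zeta)+\log\abs{z-\zeta}$ is harmonic in each variable and equals $\log\rad(z)$ on the diagonal. If $\sigma\geq0$ has compact support in $\Omega$ and finite energy $I(\sigma)=\iint G\,d\sigma d\sigma$, then its potential $G\sigma$ satisfies $D(G\sigma)=2\pi I(\sigma)$. Hence
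\begin{equation}\label{young}
\int\phi\,d\sigma=\frac1{2\pi}\int\nabla\phi\cdot\nabla G\sigma\,dA\leq I(\sigma)+\frac{D(\phi)}{8\pi},\qquad\phi\in\calD.
\end{equation}
To justify the integration by parts, apply it to $(\phi-\eta)_+$ and let $\eta\to0$.

\begin{lemma}\label{CG}
If $F\in\calF$ and $\norm{\db F}_*<\infty$, then $F-\calC(\db F)$ is constant on $\bbC$.
\end{lemma}

\begin{proof}
The difference is bounded and is annihilated by $\db$, so it is constant almost everywhere. The mean of $1/(\cdot-\zeta)$ over a disc centred at $z$ is at most $1/\abs{z-\zeta}$ in modulus. By dominated convergence, the means of $\calC(\db F)$ over shrinking discs converge to its value at every point. The same is true for $F$.
\end{proof}

\begin{lemma}\label{area}
For a Borel set $K\subset\Omega$ put $m(K)=\int_K\rad^{-2}dA$. Then
$$
m(K)\leq2\pi\capa K,\qquad\norm{\1_K/\rad}_*\leq C\bigl(m(K)+m(K)^{1/2}\bigr).
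$$
\end{lemma}

\begin{proof}
The first estimate follows from the inequality $\int_\bbD\phi^2(1-\abs{w}^2)^{-2}dA\leq D(\phi)$ of Hardy, transferred to each component. For the second, fix $z$. Where $\abs{\zeta-z}\geq d(\zeta)/2$, we have $1/\abs{\zeta-z}\leq8/\rad(\zeta)$. On the remaining part $K'$ of $K$, $\rad(\zeta)$ is comparable with $d(z)$. So the area of $K'$ is at most $Cd(z)^2m(K)$, and $\int_{K'}\abs{\zeta-z}^{-1}dA\leq Cd(z)m(K)^{1/2}$.
\end{proof}

\subsection{Hankel operators on the disc}
We denote singular values by $s_0\geq s_1\geq\dots$ and the trace norm by $\norm{\cdot}_1$. For $\omega\in L^\infty(\bbT)$, let $\Gamma(\omega)$ be the matrix $\{\widehat\omega(-1-j-k)\}_{j,k\geq0}$ acting on $\ell^2$. It is the matrix of the operator $h\mapsto P_-(\omega h)$ from the Hardy space $H^2$ to $L^2\ominus H^2$, where $P_-$ is the orthogonal projection. In particular, $\norm{\Gamma(\omega)}\leq\norm{\omega}_\infty$.

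\begin{proposition}[Kronecker; AAK \cite{AAK}; see \cite{Peller}]\label{AAK}
The bounded Hankel matrices of rank $n$ are exactly the matrices $\Gamma(q)$, where $q$ is rational of degree $n$ with all poles in $\bbD$. For every compact Hankel matrix $\Gamma$ and every $n$, there is a Hankel matrix $\Gamma_n$ of rank $\leq n$ with $\norm{\Gamma-\Gamma_n}=s_n(\Gamma)$.
\end{proposition}

Let $B$ be a Blaschke product with zeros $w_1,\dots,w_m$, and let $T$ be the compression of multiplication by $w$ to $H^2\ominus BH^2$. For $P\in H^\infty$, the compression of multiplication by $P$ is $P(T)$. Its eigenvalues are the numbers $P(w_j)$, and $P(T)=0$ exactly when $P\in BH^\infty$. The operator $h\mapsto P_-(Ph/B)$ vanishes on $BH^2$ and equals $\bar BP(T)$ on $H^2\ominus BH^2$. Thus $\Gamma(P/B)$ and $P(T)$ have the same non-zero singular values.

\begin{proposition}[Sarason \cite{Sar}]\label{sarason}
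Every operator $A$ commuting with $T$ has the form $b(T)$, where $\norm{b}_\infty=\norm{A}$ and $b$ is a constant multiple of a Blaschke product of degree less than $m$.
\end{proposition}

\subsection{Hankel operators on $\Omega$}
By a \emph{Hankel operator on $\Omega$} we mean a direct sum of Hankel matrices, one for each component $U$. Let $r$ be rational with no poles on $E$. Then $r\circ\psi_U$ is the sum of its principal parts and a function from $H^\infty$. Its boundary values are bounded by $\norm{r}_E$. Therefore the operator $H(r)=\bigoplus_U\Gamma(r\circ\psi_U)$ satisfies $\norm{H(r)}\leq\norm{r}_E$ and $\rank H(r)=\deg r$. It follows that
\begin{equation}\label{srho}
s_n(H(r))\leq\rho_n(r).
\end{equation}

Every Hankel operator $\bigoplus\Gamma(q_U)$ of finite rank has the form $H(r)$: take for $r$ the sum of the principal parts of the functions $q_U\circ\psi_U^{-1}$. Now let $H$ be a compact Hankel operator on $\Omega$. Apply Proposition~\ref{AAK} to each summand, with the rank equal to the number of its singular values exceeding $s_n(H)$. We obtain
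\begin{equation}\label{AAKE}
\norm{H-H(r)}\leq s_n(H)\quad\text{for some }r\in\calR_n.
\end{equation}
A constant may be added to $r$ freely.

The next lemma takes us back to the uniform norm. Its proof uses a standard argument from the trace class criterion for Hankel operators \cite[Chapter~6]{Peller}.

\begin{lemma}\label{trace}
For each $z\in E\cap\bbC$ there is an operator $M_z$ with $\norm{M_z}\leq12$ such that $r(z)-r(\infty)=\Tr(H(r)M_z)$ for all rational $r$ with no poles on $E$.
\end{lemma}

\begin{proof}
Fix $U$ and put $h=\psi_U'/(z-\psi_U)=\sum h_lw^l$. Since $\rad\leq4d$, we have $\abs{h(w)}(1-\abs{w}^2)\leq4$. Define
$$
M_{jk}=\frac{6(j+1)(k+1)}{(l+1)(l+2)(l+3)}\,h_l,\qquad l=j+k,
$$
so that $\sum_{j+k=l}M_{jk}=h_l$. For finite sequences $x,y$, put $X=\sum(j+1)\bar x_jw^j$ and $Y=\sum(k+1)\bar y_kw^k$. Then
$$
\sum M_{jk}x_jy_k=\frac3\pi\int_\bbD h\,\overline{XY}(1-\abs{w}^2)^2dA,
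\qquad
\frac1\pi\int_\bbD\abs{X}^2(1-\abs{w}^2)\,dA\leq\norm{x}^2.
$$
So this matrix has norm at most $12$. Let $M_z$ be the direct sum of these matrices.

The difference $r(z)-r(\infty)$ is the sum of the residues of $r(\zeta)/(z-\zeta)$ at the poles of $r$. Put $\omega=r\circ\psi_U$. The poles in $U$ contribute the sum of the residues of $\omega h$ in $\bbD$, which is $\sum_l\widehat\omega(-1-l)h_l$. This is also the contribution of $U$ to $\Tr(H(r)M_z)$.
\end{proof}

\section{Main results on rates of approximation}

Throughout this section we take Theorem~\ref{main} for granted.

\subsection{Exact rates}

\begin{lemma}\label{limits}
For every $p>0$, the functions $t^{-p}S(f,e^{-t})$ and $t^{-p}\calE(f,e^{-t})$ have the same upper limit and the same lower limit as $t\to\infty$.
\end{lemma}

\begin{proof}
Suppose that one of the two functionals is at most $At^p$ at $\eps=e^{-t}$. By Theorem~\ref{main}, the other is at most $At^p$ at $\eps=e^{-t'}$, where $t'=t-\log(C(1+At^p)^2)$. It remains to note that $t'$ is continuous in $t$ and $t'/t\to1$.
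\end{proof}

\begin{proof}[Proof of Theorem~\ref{rate}]
The relation $\log\rho_n(f)\sim-an^\beta$ is equivalent to $N(f,e^{-t})\sim(t/a)^{1/\beta}$. The integrand in \eqref{SN} is monotone, so this is in turn equivalent to $S(f,e^{-t})\sim\frac\beta{1+\beta}a^{-1/\beta}t^{1+1/\beta}$. In the same way, $\rho_n(f)^{1/n}\to0$ is equivalent to $N(f,e^{-t})=o(t)$ and to $S(f,e^{-t})=o(t^2)$. Now apply Lemma~\ref{limits}.
\end{proof}

\subsection{Singularities on the interval}
As an illustration, we derive an analogue of \eqref{PP} in which the singular set touches $E$. The only assumption on the singularities is a bound on their size.

\begin{theorem}\label{corner}
Let $E=[-1,1]$, let $x_1,\dots,x_L\in(-1,1)$ be distinct, and let $\alpha_1,\dots,\alpha_L>0$. Suppose that $f\in C(E)$ extends holomorphically to a neighbourhood of $E$ with the vertical lines through the points $x_\ell$ removed, and that $f(z)=O(\abs{z-x_\ell}^{\alpha_\ell})$ as $z\to x_\ell$. Then
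$$
\liminf_{n\to\infty}\frac{\log\rho_n(f)}{\sqrt n}\leq-\pi\Bigl(\sum_{\ell=1}^L\frac1{\alpha_\ell}\Bigr)^{-1/2}.
$$
\end{theorem}

By \eqref{stahl}, the constant $\pi$ is best possible. For piecewise analytic functions, bounds of this type go back to N.~S.~Vyacheslavov.

\begin{proof}
Let $\vartheta_\ell(z)\in[0,\pi/2]$ be the angle between $z-x_\ell$ and the real line. Fix $\vartheta_0\in(0,\pi/2)$ and a smooth function $\chi$ equal to $1$ on $[0,\vartheta_0]$ and to $0$ near $\pi/2$. Put $F=f\chi_0\prod_\ell\chi(\vartheta_\ell)$, where $\chi_0$ is a cutoff function equal to $1$ near $E$.

Choose a compactly supported function $0\leq\omega\leq1$, locally Lipschitz away from the points $x_\ell$. We require that, apart from these points, $\omega=0$ on $E$, $\omega=1$ on $\supp\db F$, and $\omega=\min\{1,\vartheta_\ell/\vartheta_0\}$ near $x_\ell$. Put
$$
\phi(z)=\omega(z)\Bigl(t-\sum_\ell\alpha_\ell\log^+\frac1{\abs{z-x_\ell}}\Bigr)_+.
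$$
Near $x_\ell$ we have $e^{-\phi}\abs{\db F}\leq C\min\{e^{-t},\abs{z-x_\ell}^{\alpha_\ell}\}/\abs{z-x_\ell}$. Elsewhere $e^{-\phi}\abs{\db F}\leq Ce^{-t}$. Hence $\norm{e^{-\phi}\db F}_*=O(te^{-t})$.

Each point $x_\ell$ is the vertex of four sectors $0<\vartheta_\ell<\vartheta_0$. In logarithmic polar coordinates we find
$$
D(\phi)=\sum_\ell\frac4{\vartheta_0}\int_0^\infty(t-\alpha_\ell s)_+^2\,ds+O(t^2)
=\frac{4t^3}{3\vartheta_0}\sum_\ell\frac1{\alpha_\ell}+O(t^2).
$$
Put $a=\pi(\sum1/\alpha_\ell)^{-1/2}$. Applying Lemma~\ref{limits} and letting $\vartheta_0\to\pi/2$, we get $\limsup t^{-3}S(f,e^{-t})\leq1/(3a^2)$. By \eqref{SN}, this rules out a bound $\rho_n(f)\geq e^{-a'\sqrt n}$ for all large $n$ with $a'<a$.
\end{proof}

\subsection{Rates slower than geometric}

\begin{theorem}\label{struct}
Let $0<\beta<1$ and $f\in C(E)$. The following conditions are equivalent.
\begin{enumerate}[\rm(i)]
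\item $\rho_n(f)=O(e^{-cn^\beta})$ for some $c>0$.
\item $f=\sum_{j\geq1}r_j$ on $E$, where $r_j\in\calR_1$ and $\norm{r_j}_E=O(e^{-cj^\beta})$ for some $c>0$.
\item $f$ has a pseudoanalytic extension $F$ such that
$$
\capa\{z\in\Omega:\rad(z)\abs{\db F(z)}>e^{-t}\}=O(t^{1/\beta-1}),\qquad t\to\infty.
$$
\end{enumerate}
The implication {\rm(iii)}$\Rightarrow${\rm(i)} also holds for $\beta=1$.
\end{theorem}

In (iii), $\db F$ stands for a suitable Borel representative. Series of simple fractions with decay of the kind in (ii) were constructed by Denjoy and Leont'eva for functions holomorphic near $E$; see \cite{RS} for the history of such series. In the power scale, the analogue of (ii) is the decomposition of Coifman and Rochberg \cite{CR}.

The partial fractions of a small rational function may be huge. We first show that a small perturbation corrects this.

\begin{lemma}\label{fractions}
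Let $n\geq1$, $r\in\calR_n$, $\norm{r}_E\leq a$ and $M\geq4a>0$. Then there is a function $\tilde r$ with $\norm{r-\tilde r}_E\leq2a^2/M$ which is a sum of at most $n+1$ elements of $\calR_1$, each of norm at most $128nM$.
\end{lemma}

\begin{proof}
We may assume that $r$ is not constant. It has at most $2n-2$ critical values. So there is $\xi\in[M,2M]$ such that the disc of radius $M/(8n)$ about $\xi$ contains none of them. Put $\tilde r=\xi r/(\xi-r)$. Then $\tilde r-r=r^2/(\xi-r)$, which gives the first estimate and $\abs{\tilde r(\infty)}\leq2a$.

The poles $a_j$ of $\tilde r$ are the solutions of $r=\xi$. They are simple, with residues $-\xi^2/r'(a_j)$. The branches of $r^{-1}$ are univalent in the above disc and omit $E$. By Koebe's theorem, $d(a_j)\abs{r'(a_j)}\geq M/(32n)$. So each partial fraction has norm $\xi^2/(\abs{r'(a_j)}d(a_j))\leq128nM$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{struct}]
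(i)$\Rightarrow$(ii). Fix $\theta\in(2^\beta,2)$, put $\eps_k=\exp(-\theta^k)$, and assume $\norm{f}_E\leq\eps_0$. We construct sums $p_k$ of $m_k$ elements of $\calR_1$ with $\norm{f-p_k}_E\leq\eps_k$, starting from the empty sum $p_0=0$.

By (i), there is $q\in\calR_{n_k}$ with $1\leq n_k\leq C\theta^{k/\beta}$ and $\norm{f-q}_E\leq\eps_{k+1}/2$. Apply Lemma~\ref{fractions} to $r=q-p_k$ with
$$
a=2\eps_k,\qquad M=4a^2/\eps_{k+1}=16\exp(-(2-\theta)\theta^k),
$$
and put $p_{k+1}=p_k+\tilde r$. Then $\norm{f-p_{k+1}}_E\leq\eps_{k+1}$ and $m_{k+1}\leq2m_k+n_k+1$. Since $\theta^{1/\beta}>2$, we get $m_k=O(\theta^{k/\beta})$. The terms added at step $k$ therefore have indices $j=O(\theta^{k/\beta})$ and norms $O(\theta^{k/\beta}\exp(-(2-\theta)\theta^k))$. This proves (ii).

(ii)$\Rightarrow$(iii). Write $r_j=r_j(\infty)+A_j/(z-a_j)$ with $a_j\in\Omega$, and put $d_j=d(a_j)$. Then $\abs{A_j}\leq Cd_je^{-3cj^\beta}$ for some $c>0$. Let $\Delta_j$ be the closed disc of radius $\delta_j=d_je^{-cj^\beta}$ about $a_j$, and put $g_j=A_j\delta_j^{-2}\1_{\Delta_j}$. The function $\calC g_j$ is continuous and equals $A_j/(z-a_j)$ outside $\Delta_j$. Both $\norm{g_j}_*$ and $\sup(\rad\cdot\abs{g_j})$ are $O(e^{-cj^\beta})$. So $F=\sum_j(r_j(\infty)+\calC g_j)$ is a pseudoanalytic extension of $f$, with $\db F=\sum g_j$.

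The set in (iii) lies in $\Delta_1\cup\dots\cup\Delta_n$ for some $n=O(t^{1/\beta})$. Its capacity is at most
$$
\sum_{j\leq n}\frac1{\log(d_j/\delta_j)}=\sum_{j\leq n}\frac1{cj^\beta}=O(t^{1/\beta-1}).
$$

(iii)$\Rightarrow$(i), for $0<\beta\leq1$. Let $K_t$ be the set in (iii), where $t$ is a large integer. By Lemma~\ref{area}, $m(K_t)=O(t^{1/\beta-1})$. Choose a compact set $K\subset K_t$ with $m(K_t\setminus K)\leq e^{-2t}$. There is $\phi\in\calD$ with $\phi\geq t$ on $K$ and $D(\phi)=O(t^{1+1/\beta})$. We have
$$
\rad\cdot e^{-\phi}\abs{\db F}\leq Ce^{-t}\1_K+C\1_{K_t\setminus K}+\sum_{j\geq t}e^{-j}\1_{K_{j+1}}.
$$
By Lemma~\ref{area}, $\norm{e^{-\phi}\db F}_*\leq e^{-t/2}$ for large $t$. Thus $\calE(f,e^{-t})=O(t^{1+1/\beta})$, and by Lemma~\ref{limits} the same holds for $S$. Finally, $N(f,e^{-t})\leq t^{-1}S(f,e^{-2t})=O(t^{1/\beta})$, which is (i).
\end{proof}

\subsection{Superposition}
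The following theorem of Wiener--L\'evy type uses both halves of Theorem~\ref{struct}. Simply composing the approximants would give only the exponent $\beta/(1+\beta)$.

\begin{theorem}\label{WL}
Let $0<\beta<1$ and $\rho_n(f)=O(e^{-cn^\beta})$ with $c>0$. If $\Phi$ is holomorphic in a neighbourhood of $f(E)$, then $\rho_n(\Phi\circ f)=O(e^{-c'n^\beta})$ for some $c'>0$.
\end{theorem}

\begin{proof}
Take $F$ as in (iii). Let $\chi$ be a smooth function on the sphere, equal to $1$ near $E$, such that $\Phi$ is holomorphic near $F(\supp\chi)$. By mollification,
$$
\db(\chi\,\Phi(F))=\chi\,\Phi'(F)\,\db F+\Phi(F)\,\db\chi.
$$
The last term is bounded and has compact support in $\Omega$. Since capacity is subadditive, the extension $\chi\,\Phi(F)$ of $\Phi\circ f$ satisfies (iii).
\end{proof}

\section{Proof of Theorem~\ref{main}}

\subsection{A determinant estimate}
For $a=\psi_U(w)$, let $e_a$ be the unit vector $(1-\abs{w}^2)^{1/2}\{w^j\}_{j\geq0}$ in the copy of $\ell^2$ that corresponds to $U$. The operator $H_a=H(1/(\cdot-a))$ has one non-zero summand, namely $\{w^{j+k}/\psi_U'(w)\}$. So $H_a$ is the matrix $e_ae_a^{\top}$ multiplied by a number of modulus $1/\rad(a)$. For an integrable function $g$ with compact support in $\Omega$, put
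$$
H_g=\frac1\pi\int g(a)H_a\,dA(a).
$$
This is a trace class Hankel operator on $\Omega$. By Lemma~\ref{trace},
\begin{equation}\label{traceg}
\calC g(z)=\Tr(H_gM_z),\qquad z\in E\cap\bbC.
\end{equation}

For $\phi\in\calD$, let $\phi_\delta(a)$ be the mean of $\phi$ over the circle $\abs{z-a}=\delta$, and put
$$
V(a)=\int\frac{\abs{\nabla\phi(z)}^2}{\abs{z-a}}\,dA(z).
$$

\begin{lemma}\label{radius}
Let $\phi(a)>1$ and $\delta(a)=1/(25V(a))$. Then $\delta(a)<d(a)$ and $\phi_{\delta(a)}(a)\geq\phi(a)-1$.
\end{lemma}

\begin{proof}
Integration along radii and the Cauchy--Schwarz inequality give
\begin{equation}\label{osc}
\abs{\phi(a)-\phi_\delta(a)}\leq\frac1{2\pi}\int_{\abs{z-a}<\delta}\frac{\abs{\nabla\phi}}{\abs{z-a}}\,dA\leq\Bigl(\frac{\delta V(a)}{2\pi}\Bigr)^{1/2}
\end{equation}
for every $\delta>0$. This proves the second assertion.

Write $d=d(a)$. Since $E$ is connected and contains $\infty$, every circle $\abs{z-a}=\delta\geq d$ meets $E$, where $\phi=0$. So for almost all such $\delta$, the mean $\phi_\delta(a)$ is at most the integral of $\abs{\nabla\phi}$ along this circle. Hence
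$$
\frac1d\int_d^{2d}\phi_\delta(a)\,d\delta\leq\frac1d\int_{\abs{z-a}<2d}\abs{\nabla\phi}\,dA\leq\Bigl(\frac{16\pi}3\,d\,V(a)\Bigr)^{1/2}.
$$
Together with \eqref{osc}, this yields $1<\phi(a)\leq5(dV(a))^{1/2}$, which is the first assertion.
\end{proof}

\begin{lemma}\label{det}
Let $\phi\in\calD$ and $\norm{e^{-\phi}g}_*\leq1$, and let $g=0$ wherever $\phi\leq1$. Then for all $\lambda>0$,
$$
\sum_{k\geq0}\log\Bigl(1+\frac{s_k(H_g)}\lambda\Bigr)\leq\Bigl(\frac1{8\pi}+\frac{70}\lambda\Bigr)D(\phi).
$$
\end{lemma}

\begin{proof}
We have $H_g=\int e_ae_a^\top\,d\nu(a)$, where $d\abs{\nu}=\abs{g}\,dA/(\pi\rad)$. By the Cauchy--Binet formula, the exterior power $\wedge^nH_g$ is $1/n!$ times the integral of $ee^\top$ with respect to $\nu^{\otimes n}$, where $e=e_{a_1}\wedge\dots\wedge e_{a_n}$. Cauchy's determinant formula gives
$$
\norm{e}^2=\det\{(e_{a_i},e_{a_j})\}=\exp\Bigl(-\sum_{i\neq j}G(a_i,a_j)\Bigr).
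$$
Therefore
\begin{equation}\label{gas}
\norm{\wedge^nH_g}_1\leq\frac1{n!}\int\exp\Bigl(-\sum_{i\neq j}G(a_i,a_j)\Bigr)\prod_{i=1}^n\frac{\abs{g(a_i)}\,dA(a_i)}{\pi\rad(a_i)}.
\end{equation}

Fix points $a_i$ with $\phi(a_i)>1$. Let $\sigma_i$ be the uniform probability measure on the circle of radius $\delta_i=\delta(a_i)$ about $a_i$, and let $\sigma=\sum\sigma_i$. By Lemma~\ref{radius}, the corresponding closed discs lie in $\Omega$. We have $I(\sigma_i)=\log(\rad(a_i)/\delta_i)$. By superharmonicity, the mutual energy of $\sigma_i$ and $\sigma_j$ is at most $G(a_i,a_j)$. So \eqref{young} and Lemma~\ref{radius} give
$$
\sum_{i\neq j}G(a_i,a_j)+\sum_i\log\frac{\rad(a_i)}{\delta_i}\geq I(\sigma)\geq\sum_i(\phi(a_i)-1)-\frac{D(\phi)}{8\pi}.
$$
After we substitute this into \eqref{gas}, the variables separate. By Fubini's theorem, each of them contributes
$$
\frac1\pi\int\frac{\abs{g(a)}e^{1-\phi(a)}}{\delta(a)}\,dA(a)\leq\frac{70}\pi\int\abs{g}e^{-\phi}V\,dA\leq70D(\phi).
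$$
Thus $\norm{\wedge^nH_g}_1\leq\exp(D(\phi)/8\pi)\,(70D(\phi))^n/n!$. To finish, use the identity $\prod_k(1+s_k(H_g)/\lambda)=\sum_n\lambda^{-n}\norm{\wedge^nH_g}_1$.
\end{proof}

\subsection{Proof of the direct inequality \eqref{direct}}
By homogeneity we may take $\eps=1$. Let $(F,\phi)$ be admissible in \eqref{energy}, and put $g=\1_{\{\phi>1\}}\db F$. By Lemma~\ref{CG}, there is a constant $c$ such that $\abs{f-c-\calC g}\leq e$ on $E\cap\bbC$, which is dense in $E$.

Write $s_k=s_k(H_g)$. By \eqref{AAKE}, there is $r\in\calR_k$ with $r(\infty)=0$ and $\norm{H_g-H(r)}\leq s_k$. We also have $s_{j+k}(H_g-H(r))\leq s_j$. Hence $\norm{H_g-H(r)}_1\leq2ks_k+\sum_{j\geq k}s_j$. By Lemma~\ref{trace} and \eqref{traceg},
\begin{equation}\label{rhos}
\rho_k(f)\leq e+24ks_k+12\sum_{j\geq k}s_j.
\end{equation}

Put $L=1+D(\phi)/8\pi$ and $\lambda=560\pi L$. By Lemma~\ref{det}, $\sum\log(1+s_k/\lambda)\leq L$. So the number $m$ of singular values exceeding $\lambda$ is at most $2L$, and $\sum_{j\geq m}s_j\leq2L\lambda$. We use \eqref{rhos} for $k\leq m$, and the monotonicity of $\rho_k$ for $k>m$. This gives
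$$
\rho_k(f)\leq73L\max\{s_k,\lambda\},\qquad k\geq0.
$$
It follows that $S(f,73L\lambda)\leq\sum\log^+(s_k/\lambda)\leq L$. Since $S(f,e\eta)\leq(S(f,\eta)-1)_+$ for all $\eta>0$, we conclude that
$$
S(f,CL^2)\leq L-1=D(\phi)/8\pi
$$
with an absolute constant $C$. Passing to the infimum over $(F,\phi)$ and doubling $C$, we obtain \eqref{direct}.\qed

\subsection{An extension of a rational function}

\begin{lemma}\label{ext}
Let $r\in\calR_k$, $k\geq1$, and suppose that $s_{k-1}(H(r))\geq2\eta>0$. Then there are $F\in\calF$ and $\phi\in\calD$ such that $F=r$ on $E$ and
$$
\frac{D(\phi)}{8\pi}\leq\sum_{j<k}\log\frac{s_j(H(r))}\eta,
\qquad
\norm{e^{-\phi}\db F}_*\leq Ck^2\eta,
$$
where $C$ is an absolute constant.
\end{lemma}

\begin{proof}
Outside the components that contain poles of $r$, we put $F=r$ and $\phi=0$. Let $U$ contain $m\geq1$ poles, and let $s_0^U,\dots,s_{m-1}^U$ be the non-zero singular values of $\Gamma(r\circ\psi_U)$. They are all at least $2\eta$. It suffices to prove the two estimates in $U$, with $m$ and $s_j^U$ in place of $k$ and $s_j(H(r))$, and then to sum over $U$.

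\emph{The extension.} Write $r\circ\psi_U=P/B$, where $P\in H^\infty$ and $B$ is a Blaschke product with zeros $w_1,\dots,w_m$. By Section~2.3,
\begin{equation}\label{resultant}
\prod_j\abs{P(w_j)}=\abs{\det P(T)}=\prod_js_j^U,\qquad\norm{\eta P(T)^{-1}}\leq\tfrac12.
\end{equation}
By Proposition~\ref{sarason}, $\eta P(T)^{-1}=b(T)$ for a rational function $b$ of degree less than $m$ with $\abs{b}\leq1/2$ in $\bbD$. Then $Pb-\eta=BY$ with $Y\in H^\infty$. In particular, $b(w_j)=\eta/P(w_j)\neq0$.

Put $u=b/B$, so that $\abs{u}\leq1/2$ on $\bbT$. Let $\chi(s)=\min\{1,(s-1)_+\}$, and define $F$ in $U$ by
$$
F\circ\psi_U=\frac PB-\frac{\eta\,\chi(\abs{u})}{Bb}.
$$
Where $\abs{u}<1$, this equals $P/B$. That region contains the zeros of $b$ and a neighbourhood of $\bbT$. Where $\abs{u}>2$, it equals $Y/b$, and that region contains the zeros of $B$. So $F$ is locally Lipschitz in $U$ and equals $r$ outside a compact subset of $U$. Its $\db$-derivative is supported where $1\leq\abs{u}\leq2$.

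\emph{The weight.} Put $v=-\log\max\{\abs{B},\abs{b}\}$. This function is Lipschitz and superharmonic in $\bbD$, harmonic near $\bbT$ and zero on $\bbT$. So it is the Green potential of a measure $\mu\geq0$. Also, $v\leq\log(1/\abs{B})$, and the latter is the Green potential of the unit masses at the points $w_j$. By the symmetry of the Green function and \eqref{resultant},
$$
\frac{D(v)}{2\pi}=\int v\,d\mu\leq\int\log\frac1{\abs{B}}\,d\mu=\sum_jv(w_j)=\sum_j\log\frac{\abs{P(w_j)}}\eta=\sum_j\log\frac{s_j^U}\eta.
$$
Define $\phi\circ\psi_U=(2v-1)_+$. Then $\phi$ is Lipschitz with compact support in $U$, and its Dirichlet integral over $U$ is at most $4D(v)$. This proves the first estimate.

\emph{The second estimate.} Put $\tilde u=u\circ\psi_U^{-1}$. Where $1<\abs{u}<2$, we have $e^{-2v}=\abs{b}^2\leq2\abs{Bb}$ and $\abs{\db\chi(\abs{u})}=\abs{u'}/2$. Hence $e^{-\phi}\abs{\db F}\leq e\eta\abs{\tilde u'}$ there. Fix $z\in\bbC$. The substitution $\xi=\tilde u(\zeta)$ gives
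\begin{equation}\label{change}
\int_U\frac{e^{-\phi}\abs{\db F}}{\abs{\zeta-z}}\,dA(\zeta)\leq e\eta\int_{1<\abs{\xi}<2}\ \sum_{\tilde u(\zeta)=\xi}\frac{dA(\xi)}{\abs{\tilde u'(\zeta)}\,\abs{\zeta-z}}.
\end{equation}
By Rouch\'e's theorem, the sum has $m$ terms.

Let $Z$ consist of the critical values of $u$ and, if $z\in U$, of the point $\tilde u(z)$. Since $\deg u<2m$, the set $Z$ has fewer than $4m$ points. Put $\tau(\xi)=\min\{1/2,\dist(\xi,Z)\}$. The disc of radius $\tau(\xi)$ about $\xi$ meets neither $Z$ nor $u(\bbT)$. So the $m$ branches of $\tilde u^{-1}$ are univalent in this disc and omit $z$. By Koebe's theorem, $\abs{\tilde u'(\zeta)}\,\abs{\zeta-z}\geq\tau(\xi)/4$. The right-hand side of \eqref{change} is therefore at most
$$
4e\eta m\int_{\abs{\xi}<2}\frac{dA(\xi)}{\tau(\xi)}\leq Cm^2\eta.\qedhere
$$
\end{proof}

\subsection{Proof of the inverse inequality \eqref{inverse}}
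We shall show that
\begin{equation}\label{invN}
\calE\bigl(f,C(1+n)^2\eps\bigr)\leq S(f,\eps),\qquad n=N(f,\eps)<\infty.
\end{equation}
This suffices: apply it with $e\eps$ in place of $\eps$, and note that $N(f,e\eps)\leq S(f,\eps)$.

Choose $q\in\calR_n$ with $\norm{f-q}_E\leq2\eps$, and write $s_j=s_j(H(q))$. Then $s_n=0$, and by \eqref{srho},
$$
s_j\leq\rho_j(f)+2\eps\leq3\rho_j(f),\qquad j<n.
$$
To apply Lemma~\ref{ext}, we must remove the small singular values. Put $\eta=6\eps$, and let $k\in\{0,\dots,n\}$ minimise $s_k+2k\eta$. Then $s_k\leq2n\eta$, and $s_j\geq s_k+2\eta$ for $j<k$. By \eqref{AAKE}, there is $r\in\calR_k$ with $r(\infty)=q(\infty)$ and $\norm{H(q-r)}\leq s_k$. The rank of $H(q-r)$ is at most $2n$, so Lemma~\ref{trace} gives $\norm{q-r}_E\leq48n^2\eta$. Moreover,
$$
2\eta\leq s_j-s_k\leq s_j(H(r))\leq s_j+s_k\leq6\rho_j(f),\qquad j<k.
$$
Take $F$ and $\phi$ from Lemma~\ref{ext}; if $k=0$, take $F=r$ and $\phi=0$. Then
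$$
\norm{f-F}_E+\norm{e^{-\phi}\db F}_*\leq C(1+n)^2\eps,
\qquad
\frac{D(\phi)}{8\pi}\leq\sum_{j<k}\log\frac{\rho_j(f)}\eps\leq S(f,\eps).
$$
This proves \eqref{invN} and completes the proof of Theorem~\ref{main}.\qed

\appendix
\section{The geometric rate}

If $F$ satisfies condition (iii) of Theorem~\ref{struct}, then so does $e^F$. The next result therefore shows that (i) does not imply (iii) when $\beta=1$.

\begin{theorem}\label{counter}
Let $E=\bbT$. There is $f\in C(\bbT)$ such that $\rho_n(f)=O(e^{-n/2})$ but $\limsup_{n\to\infty}\rho_n(e^f)^{1/n}=1$.
\end{theorem}

\begin{proof}
Put $h_j(z)=e^{-2^j}(z^{-2^j}-1)$ for $j\geq1$. Consider the group of automorphisms $\gamma_x(z)=(z+\tanh x)/(1+z\tanh x)$ of $\bbD$. Since $h_j(\pm1)=0$, the functions $h_j\circ\gamma_x$ tend to zero in $L^1(\bbT)$ as $x\to\pm\infty$. So does $\abs{\gamma_x'}^{1/2}$. Choose $x_1<x_2<\dots$ inductively so that, for all $j<l$, the $L^1$ norms of
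$$
h_l\circ\gamma_{x_l-x_j},\qquad h_j\circ\gamma_{x_j-x_l},\qquad\abs{\gamma_{x_l-x_j}'}^{1/2}
$$
are at most $e^{-4^l}$. Put $f=\sum_jh_j\circ\gamma_{x_j}$. The partial sums show that $\rho_n(f)=O(e^{-n/2})$.

The matrix $\Gamma(\omega)$ represents the form $[u,v]_\omega=\frac1{2\pi i}\int_\bbT\omega uv\,dz$ on $H^2$. The operators $W_ju=(u\circ\gamma_{x_j})(\gamma_{x_j}')^{1/2}$ are unitary on $H^2$, and $[W_ju,W_jv]_\omega=[u,v]_{\omega\circ\gamma_{-x_j}}$. Fix an integer $M\geq1$, and let $J\to\infty$. Let $\mathcal P$ be the space of polynomials of degree less than $2^J$. Its unit vectors are bounded on $\bbT$ by $2^{J/2}$. For such vectors $u,v$ and for $J-M<j,l\leq J$, the choice of the points $x_j$ gives
\begin{equation}\label{blocks}
[W_ju,W_lv]_{e^f}=\delta_{jl}[u,v]_{e^{h_j}}+O\bigl(J2^J\exp(-4^{J-M})\bigr).
\end{equation}

Put $\kappa=e^{-2^j}$ and $k=2^{J-j}<2^M$. The matrix of $[\cdot,\cdot]_{e^{h_j}}$ on $\mathcal P$ is the tensor product of a permutation matrix of size $2^j$ and the matrix
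$$
e^{-\kappa}\bigl\{\kappa^{p+q+1}/(p+q+1)!\bigr\}_{0\leq p,q<k}.
$$
The matrix $\{1/(p+q+1)!\}$ is invertible. Indeed, multiplying row $p$ by $(p+k)!$ turns its columns into polynomials in $p$ of degrees $k-1,\dots,0$. So all $2^J$ singular values of the form $[\cdot,\cdot]_{e^{h_j}}$ on $\mathcal P$ are at least $c_M\kappa^{2k}=c_M\exp(-2^{J+1})$, with $c_M>0$.

The error in \eqref{blocks} is negligible in comparison. The map $(u_j)\mapsto\sum W_ju_j$ from $\mathcal P^M$ to $H^2$ has norm at most $\sqrt M$. Hence, for $n=M2^J-1$ and large $J$,
$$
\rho_n(e^f)\geq s_n(\Gamma(e^f))\geq\frac{c_M}{2M}\exp(-2^{J+1}).
$$
Thus $\limsup\rho_n(e^f)^{1/n}\geq e^{-2/M}$, and $M$ is arbitrary.
\end{proof}

\end{document}
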